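\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\grid}{\mathbb{G}}
\newcommand{\markers}{\mathbb{X}}
\newcommand{\sign}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\GHh}{\widehat{\mathrm{GH}}}
\newcommand{\GHt}{\widetilde{\mathrm{GH}}}
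\newcommand{\GCt}{\widetilde{\mathrm{GC}}}
\newcommand{\spin}{\widetilde{\mathfrak{S}}}
\newcommand{\block}{%
  \foreach \k in {-2,-1,1,2} {\draw[gray] (\k,-2)--(\k,2) (-2,\k)--(2,\k);}
  \node (n) at (-.5,1.5) {$X$}; \node (e) at (1.5,.5) {$X$};
  \node (s) at (.5,-1.5) {$X$}; \node (w) at (-1.5,-.5) {$X$};}

\title[Rectangles and the unoriented skein exact triangle]{Rectangles and the unoriented skein exact triangle for grid homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wong's unoriented skein exact triangle for grid homology over $\Ft$ and $\Z$. We define one map between the complexes of the two resolutions by counting rectangles. A single cancellation turns its mapping cone into two copies of the complex of the original link, on a grid one size smaller.
\end{abstract}

\maketitle

\section{Introduction}

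\emph{Knot Floer homology} is an invariant of knots and links due to Ozsv\'ath and Szab\'o \cite{OS04} and Rasmussen \cite{Ras03}. For links in $S^3$, it can be computed from \emph{grid diagrams} \cite{MOS09}. The resulting combinatorial theory, \emph{grid homology}, is developed in \cite{MOST07}; it assigns to an oriented link $L$ a module $\GHh(L;R)$ over $R=\Ft$ or $\Z$.

Fix a crossing in a diagram of a link $L_\infty$, drawn with the vertical strand on top. Let $L_0$ be the resolution that joins the north end to the west end, and $L_1$ the one that joins the north end to the east end; see Figure~\ref{fig:links}. Orient the three links arbitrarily, and let $\ell_k$ be the number of components of $L_k$. Manolescu \cite{Man07} relates their knot Floer homologies over $\Ft$ by an exact triangle, which is used in \cite{MO08} to prove that quasi-alternating links are thin. Wong proves the following version, which allows integer coefficients \cite[Theorem~1.2]{Won17}.

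\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6, thick]
  \draw (0,-1)--(0,1) (-1,0)--(-.2,0) (.2,0)--(1,0);
  \node at (0,-1.6) {$L_\infty$};
  \begin{scope}[xshift=4.5cm]
    \draw (0,1) to[out=-90,in=0] (-1,0);
    \draw (0,-1) to[out=90,in=180] (1,0);
    \node at (0,-1.6) {$L_0$};
  \end{scope}
  \begin{scope}[xshift=9cm]
    \draw (0,1) to[out=-90,in=180] (1,0);
    \draw (0,-1) to[out=90,in=0] (-1,0);
    \node at (0,-1.6) {$L_1$};
  \end{scope}
\end{tikzpicture}
\caption{A crossing and its two resolutions.}
\label{fig:links}
\end{figure}

\begin{thm}[Wong]
\label{thm:main}
Let $R=\Ft$ or $\Z$, and let $V=R^2$. For all sufficiently large $n$, there is an exact triangle
\begin{gather*}
  \dotsb \to \GHh(L_\infty;R)\otimes V^{\otimes(n-\ell_\infty)}
  \to \GHh(L_0;R)\otimes V^{\otimes(n-\ell_0)}\\
  \to \GHh(L_1;R)\otimes V^{\otimes(n-\ell_1)} \to \dotsb.
\end{gather*}
\end{thm}

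Like Manolescu, Wong uses the triangle detection lemma of \cite{OS05}. This calls for three chain maps and two layers of homotopies, which he defines by counting triangles, quadrilaterals, pentagons, hexagons and heptagons. Their juxtapositions are enumerated, and then revisited to check signs. Another grid-diagram construction appears in \cite[Chapter~10]{OSS15}. The extensions to tangles in \cite{PW16, VW18}, both over $\Ft$, also use the detection lemma. Zibrowius \cite[Theorem~6.6]{Zib17} obtains Manolescu's triangle from a short mapping cone calculation with peculiar modules; that argument is over $\Ft$, and rests on the holomorphic theory and a gluing theorem.

Our purpose is to prove Theorem~\ref{thm:main} by a direct calculation. The new idea is to present $L_\infty$ on a grid \emph{one size smaller} than those of $L_0$ and $L_1$. This simplifies the proof in three ways.

First, we construct only one map $F$, from the complex of $L_0$ to that of $L_1$. One block of $F$ is invertible, and cancelling this block in the mapping cone leaves exactly two copies of the complex of $L_\infty$. The detection lemma and its homotopies are not needed.

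Second, we count only rectangles. Apart from the fact underlying $\partial^2=0$, the geometric input is Lemma~\ref{lem:products}, which is proved by following one point of a generator along one circle.

Third, the passage to $\Z$ involves no case analysis. It comes down to the braid relation in the spin extension of the symmetric group.

Several ingredients are borrowed. Splitting a grid complex at a lattice point, and identifying one part with a smaller grid, comes from the proof of stabilisation invariance in \cite[Section~3.2]{MOST07}. Placing two markers on either diagonal around that point, and extracting identities from $\partial^2=0$, is a device of Ozsv\'ath and Szab\'o for the oriented skein sequence \cite{OS07}. The map $F$, including its signs, is modelled on Wong's sum of a triangle map and a pentagon map. The description of signs by the spin extension is due to Gallais \cite{Gal08}. We use no result of \cite{Won17}, and we do not revisit the cube of resolutions or the grading shifts studied there.

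Section~\ref{sec:grid} collects the standard facts about grid diagrams that we need. Section~\ref{sec:skein} contains the calculation, which proves the theorem over $\Ft$, and also over $\Z$ once suitable signs are chosen. That choice is made in Section~\ref{sec:signs}.

\section{Grid diagrams}
\label{sec:grid}

Theorem~\ref{thm:main} does not involve gradings. Accordingly, a \emph{chain complex} will be an $R$-module with an endomorphism of square zero, and we write $X$ for both of the usual markers $O$ and $X$.

A \emph{grid diagram} $\grid$ with \emph{grid number} $n$ is a torus, divided into cells by $n$ horizontal and $n$ vertical circles, in which exactly two cells of each row and of each column carry a marker. To read off a link, cut the torus open, and join the two markers in each row and in each column, with vertical segments passing over horizontal ones.

A \emph{generator} is a set $\x$ of $n$ intersection points of the circles, with one point on each circle. Numbering the circles makes $\x$ the graph of a permutation, whose signature we denote by $\sgn(\x)$. A \emph{rectangle} from $\x$ to $\y$ is an embedded rectangle with sides on the circles, whose southwest and northeast corners form $\x\setminus\y$, and whose other two corners form $\y\setminus\x$. In this situation $\sgn(\y)=-\sgn(\x)$. The rectangle is \emph{empty} if its interior misses $\x$. Given rectangles $r_1$ from $\x$ to $\y$ and $r_2$ from $\y$ to $\z$, we write $r_1*r_2$ for their sum as a two-chain, regarded as a domain from $\x$ to $\z$. The usual proof that $\partial^2=0$ consists of the following fact \cite[Section~2.2]{MOST07}.

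\begin{lem}
\label{lem:two}
Let $r_1*r_2$ be a composite of two empty rectangles, from $\x$ to $\z$. If $\z\neq\x$, it has exactly one other decomposition $r_1'*r_2'$ into empty rectangles. If $\z=\x$, it is a row or a column.
\end{lem}

A \emph{sign assignment} is a function $\sign$ from empty rectangles to $\{\pm1\}$ such that $\sign(r_1)\sign(r_2)$ equals $-\sign(r_1')\sign(r_2')$ in the first case, $+1$ for a row, and $-1$ for a column. This notion does not involve the markers. The complex $\GCt(\grid)$ is the free $R$-module on the generators, with
\[
  \partial\x=\sum_{\y}\sum_r\sign(r)\,\y,
\]
where $r$ runs over the empty rectangles from $\x$ to $\y$ that contain no marker. We denote its homology by $\GHt(\grid)$. By \cite{MOST07}, if $\grid$ presents a link $L$ with $\ell$ components, then for any sign assignment and any orientation of $L$,
\begin{equation}
\label{eq:invariance}
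  \GHt(\grid)\cong\GHh(L;R)\otimes V^{\otimes(n-\ell)}.
\end{equation}

\section{The unoriented skein exact triangle}
\label{sec:skein}

We first choose a grid diagram $\grid_\infty$ for $L_\infty$ in which the crossing lies in a cell $Q$ whose four neighbours are all marked. To do so, redraw the link diagram with horizontal and vertical segments, no two collinear, and with all overpasses vertical. For small $\epsilon>0$, cut the four arms of the crossing at distance $\epsilon$ from it, slide the outer part of each arm sideways by $2\epsilon$ in the clockwise sense, and reconnect it by a short segment. This is a planar isotopy, and marking all corners of the result gives $\grid_\infty$.

Let the grid number of $\grid_\infty$ be $n-1$, and let $\markers$ be its set of markers. Draw $\grid_\infty$ on $\R^2/n\Z^2$, with its circles at the non-zero integer coordinates modulo $n$, so that $Q=[-1,1]^2$. Within their cells, put the four markers next to $Q$ at
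\[
  (-\tfrac12,\tfrac32),\qquad(\tfrac32,\tfrac12),\qquad
  (\tfrac12,-\tfrac32),\qquad(-\tfrac32,-\tfrac12).
\]
Adding the two circles through the origin gives an $n\times n$ grid, which we call the \emph{fine grid}. Each of its rows and columns meets $\markers$. The cell $Q$ is divided into four quadrants $Q_1,\dotsc,Q_4$, numbered anticlockwise from the northeast. Define $\grid_0$ by adding markers in $Q_1$ and $Q_3$, and $\grid_1$ by adding markers in $Q_2$ and $Q_4$. As Figure~\ref{fig:grid} shows, these diagrams present $L_0$ and $L_1$. Write $(C_k,\partial_k)=\GCt(\grid_k)$ for $k\in\{\infty,0,1\}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.72, inner sep=1pt]
  \block
  \draw[gray,dashed] (0,-2)--(0,2) (-2,0)--(2,0);
  \node at (.5,.5) {$Q_1$}; \node at (-.5,.5) {$Q_2$};
  \node at (-.5,-.5) {$Q_3$}; \node at (.5,-.5) {$Q_4$};
  \node at (0,-2.6) {$\grid_\infty$};
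  \begin{scope}[xshift=5.5cm]
    \block
    \draw[gray] (0,-2)--(0,2) (-2,0)--(2,0);
    \node (a) at (.5,.5) {$X$}; \node (b) at (-.5,-.5) {$X$};
    \draw[very thick] (n)--(b)--(w) (s)--(a)--(e);
    \node at (0,-2.6) {$\grid_0$};
  \end{scope}
  \begin{scope}[xshift=11cm]
    \block
    \draw[gray] (0,-2)--(0,2) (-2,0)--(2,0);
    \node (a) at (-.5,.5) {$X$}; \node (b) at (.5,-.5) {$X$};
    \draw[very thick] (n)--(a)--(e) (s)--(b)--(w);
    \node at (0,-2.6) {$\grid_1$};
  \end{scope}
\end{tikzpicture}
\caption{The three diagrams in $[-2,2]^2$. The dashed circles do not belong to $\grid_\infty$. Any markers in the four corner cells are omitted.}
\label{fig:grid}
\end{figure}

By adding the origin, we identify the generators of $\grid_\infty$ with the generators of the fine grid that contain the origin. The empty rectangles of the fine grid between such generators are precisely the empty rectangles of $\grid_\infty$ that do not contain $Q$. The cell $Q$ itself is a rectangle of $\grid_\infty$ out of $\x$ exactly when $\x$ contains $(-1,-1)$ and $(1,1)$. It then splits in two ways into three empty rectangles of the fine grid:
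\begin{equation}
\label{eq:braid}
\begin{gathered}
  (-1,0,1)\xrightarrow{Q_1}(-1,1,0)\xrightarrow{Q_2\cup Q_3}(1,-1,0)
  \xrightarrow{Q_4}(1,0,-1),\\
  (-1,0,1)\xrightarrow{Q_3}(0,-1,1)\xrightarrow{Q_1\cup Q_4}(0,1,-1)
  \xrightarrow{Q_2}(1,0,-1).
\end{gathered}
\end{equation}
Here $(a,b,c)$ denotes the generator that contains $(-1,a)$, $(0,b)$ and $(1,c)$, and agrees with $\x$ elsewhere.

\begin{defn}
\label{defn:compatible}
Sign assignments $\sign$ on the fine grid and $\sign_\infty$ on $\grid_\infty$ are \emph{compatible} if
\begin{enumerate}
  \item they agree on the empty rectangles of $\grid_\infty$ that do not contain $Q$; and
  \item for each $\x$ as above, the product of the three values of $\sign$ along either line of \eqref{eq:braid} is $\sign_\infty(Q)$.
\end{enumerate}
\end{defn}

Over $\Ft$, signs can be ignored. Over $\Z$, we use a compatible pair, with $\sign$ serving for both $\grid_0$ and $\grid_1$; Lemma~\ref{lem:signs} will supply one. Theorem~\ref{thm:main} is then a consequence of the following statement.

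\begin{prop}
\label{prop:cone}
There is a map $F\colon C_0\to C_1$ with $\partial_1F+F\partial_0=0$ whose mapping cone is quasi-isomorphic to $C_\infty\oplus C_\infty$.
\end{prop}

Here $\Cone(F)$ is $C_0\oplus C_1$ with differential $(a,b)\mapsto(\partial_0a,Fa+\partial_1b)$. The only homological algebra that we need to compute it is the familiar cancellation lemma (cf.\ \cite{BN07}).

\begin{lem}
\label{lem:cancel}
Let $(K,\partial)$ be a chain complex with $K=Z\oplus A\oplus B$ as a module. Write $\partial_{BA}$ for the component of $\partial$ from $A$ to $B$, and so on. If $U=\partial_{BA}$ is invertible, then $K$ is quasi-isomorphic to $(Z,\ \partial_{ZZ}-\partial_{ZA}U^{-1}\partial_{BZ})$.
\end{lem}

\begin{proof}
Since $U$ is invertible, $\partial$ is injective on $A$ and $K=Z\oplus A\oplus\partial A$. Thus $A\oplus\partial A$ is an acyclic subcomplex, with quotient module $Z$. Modulo this subcomplex, each $b\in B$ is congruent to $-\partial_{ZA}U^{-1}b$, which gives the stated differential.
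\end{proof}

We now sort the rectangles of the fine grid by the quadrants that they contain. For $A\subset\{1,2,3,4\}$, let $D_A$ be the map that counts, with signs, the empty rectangles that miss $\markers$ and contain $Q_i$ exactly for $i\in A$. We abbreviate $D_{\{1,4\}}$ to $D_{14}$, and so on, and put $d=D_\emptyset$.

The \emph{height} of a generator $\x$ is the element $h\in\Z/n\Z$ with $(0,h)\in\x$. Let $I$ be the span of the generators of height $0$, and $N$ the span of the others. A rectangle with a corner at the origin contains a quadrant, so $d$ preserves both $I$ and $N$.

A rectangle that contains two opposite quadrants contains all four. Also, the only rectangle of $\grid_\infty$ that contains $Q$ and misses $\markers$ is $Q$ itself. Therefore
\begin{equation}
\label{eq:complexes}
\begin{gathered}
  C_0=(I\oplus N,\ d+D_2+D_4),\qquad C_1=(I\oplus N,\ d+D_1+D_3),\\
  C_\infty=(I,\ d+q),
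\end{gathered}
\end{equation}
where $q$ counts the rectangle $Q$ with the sign $\sign_\infty(Q)$. The last equality uses Definition~\ref{defn:compatible}~(1).

A rectangle that misses $\markers$ and contains $Q_1$, $Q_2$, $Q_3$ or $Q_4$ is stopped by a marker at the right, top, left or bottom side of that quadrant, respectively. Hence the six maps that we need count only rectangles of the shapes listed in Table~\ref{tab:rect}. In particular, $D_1$ and $D_3$ map $I$ to $N$, $D_2$ and $D_4$ map $N$ to $I$, and
\[
  E=D_{14}-D_{23}
\]
maps $N$ to $N$. Each of these maps vanishes on the other summand.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Map & Rectangle & Height & Map & Rectangle & Height\\
\hline\hline
$D_1$ & $[0,1]\times[0,t]$ & $0\to t$ &
$D_3$ & $[-1,0]\times[-t,0]$ & $0\to -t$\\
$D_{14}$ & $[0,1]\times[-1,t]$ & $-1\to t$ &
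$D_{23}$ & $[-1,0]\times[-t,1]$ & $1\to -t$\\
$D_4$ & $[0,t]\times[-1,0]$ & $-1\to 0$ &
$D_2$ & $[-t,0]\times[0,1]$ & $1\to 0$\\
\hline
\end{tabular}
\medskip
\caption{The rectangles and their effect on the height. In each case $1\leq t\leq n-2$, since the rectangle misses $\markers$.}
\label{tab:rect}
\end{table}

\begin{lem}
\label{lem:products}
For $i\in\{1,3\}$ and $j\in\{2,4\}$, we have
\begin{enumerate}
  \item $D_jD_i=0$;
  \item $E^3=0$ and $D_jE^2=0$; and
  \item $D_4ED_1=-q$, $D_2ED_3=q$, and $D_2ED_1=D_4ED_3=0$ on $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Every rectangle in Table~\ref{tab:rect} changes the height. Moreover, two successive ones never change it as $a\to b\to a$. Indeed, both would exchange the points on the horizontal circles $a$ and $b$, so the second would restore the original generator. By Lemma~\ref{lem:two}, they would fill a row or a column, and so meet $\markers$.

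This proves (1), since a term of $D_jD_i$ would have heights $0\to b\to0$. Next, $E$ and $D_j$ vanish except on generators of height $\pm1$. The first three heights in a term of $E^3$ or $D_jE^2$ would thus be $a\to-a\to a$ with $a=\pm1$, which proves (2).

For the same reason, a term of $D_jED_i$ has heights $0\to a\to-a\to0$ with $a=\pm1$. If $a=1$, the table shows that the first two rectangles are $Q_1$ and $Q_2\cup Q_3$. The third is $[0,t]\times[-1,0]$, and $t=1$ because the generator now contains $(1,0)$. So the term is the first line of \eqref{eq:braid}. If $a=-1$, the same argument, rotated by a half-turn, gives the second line. By Definition~\ref{defn:compatible}~(2), the only contributions are therefore $D_4D_{23}D_1=q$ and $D_2D_{14}D_3=q$, which proves (3).
\end{proof}

Let $T(\x)=\sgn(\x)\,\x$ for generators in $N$, and let $T=0$ on $I$. Since rectangles reverse the signature, $T$ anti-commutes with $d$ and with $E$. We define
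\[
  F=T+E+D_1-D_2\colon C_0\to C_1.
\]

\begin{lem}
\label{lem:chain}
We have $\partial_1F+F\partial_0=0$.
\end{lem}

\begin{proof}
Every row and column meets $\markers$. So, by Lemma~\ref{lem:two}, the composites of two empty rectangles that miss $\markers$ cancel in pairs with the same domain. Sorting these domains by their multiplicities in the four quadrants, and using Lemma~\ref{lem:products}~(1) to discard $D_4D_1$ and $D_2D_3$, we obtain $dD_k+D_kd=0$ for $1\leq k\leq4$, and
\[
  dD_{14}+D_{14}d=-D_1D_4,\qquad dD_{23}+D_{23}d=-D_3D_2.
\]
Hence $dF+Fd=D_3D_2-D_1D_4$. Among the four terms of $F$, only $-D_2$ has a component into $I$, and only $D_1$ has a component out of $I$. Thus, by \eqref{eq:complexes},
\[
  \partial_1F+F\partial_0
  =(D_3D_2-D_1D_4)-(D_1+D_3)D_2+D_1(D_2+D_4)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Write $C_k=I_k\oplus N_k$ for $k=0,1$. On $I_0\oplus I_1\oplus N_0\oplus N_1$, the differential of $\Cone(F)$ is
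\[
  \begin{pmatrix}
    d & 0 & D_2+D_4 & 0\\
    0 & d & -D_2 & 0\\
    0 & 0 & d & 0\\
    D_1 & D_1+D_3 & U & d
  \end{pmatrix},
  \qquad\text{where } U=T+E\colon N\to N.
\]
We have $U^2=\id+E^2$. By Lemma~\ref{lem:products}~(2), $U$ is invertible, and $D_jU^2=D_j$ for $j\in\{2,4\}$. For $i\in\{1,3\}$, we also have $D_jTD_i(\x)=-\sgn(\x)D_jD_i(\x)=0$. It follows that
\[
  D_jU^{-1}D_i=D_jUD_i=D_jED_i.
\]
Now apply Lemma~\ref{lem:cancel} with $Z=I_0\oplus I_1$, $A=N_0$ and $B=N_1$. By Lemma~\ref{lem:products}~(3), the resulting differential on $I_0\oplus I_1$ is
\[
  \begin{pmatrix} d&0\\0&d \end{pmatrix}
  -\begin{pmatrix} D_2+D_4\\-D_2 \end{pmatrix}
  E\begin{pmatrix} D_1&D_1+D_3 \end{pmatrix}
  =\begin{pmatrix} d+q&0\\0&d+q \end{pmatrix}.
\]
By \eqref{eq:complexes}, this complex is $C_\infty\oplus C_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cone}, the short exact sequence $0\to C_1\to\Cone(F)\to C_0\to0$ induces an exact triangle
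\[
  \dotsb\to\GHt(\grid_\infty)\otimes V\to\GHt(\grid_0)
  \xrightarrow{F_*}\GHt(\grid_1)\to\dotsb.
\]
The three grid numbers are $n-1$, $n$ and $n$, so \eqref{eq:invariance} turns this into the required triangle for this value of $n$. Tensoring with powers of the free module $V$ gives it for every larger value.
\end{proof}

\section{Signs}
\label{sec:signs}

For $R=\Z$, it remains to find compatible sign assignments. We recall the construction of Gallais \cite{Gal08}; see also \cite[Section~15.2]{OSS15}.

Label the circles of a grid, in each direction, by a set $J$ of consecutive integers, and identify a generator $\{(i,\sigma(i))\}_{i\in J}$ with the permutation $\sigma$ of $J$. The \emph{spin extension} $\spin_J$ is a central extension of the symmetric group of $J$ by $\{\pm1\}$. It is generated by $-1$ and by lifts $\tau_{i,j}$ of the transpositions $(i\ j)$, subject to the following relations, in which $i,j,k,l$ are distinct:
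\begin{gather}
  \tau_{i,j}^2=-1,\qquad\tau_{j,i}=-\tau_{i,j},\qquad
  \tau_{i,j}\tau_{k,l}=-\tau_{k,l}\tau_{i,j},\notag\\
  \tau_{i,j}\tau_{j,k}\tau_{i,j}=\tau_{j,k}\tau_{i,j}\tau_{j,k}=\tau_{i,k}.
  \label{eq:spin}
\end{gather}

\begin{thm}[Gallais]
\label{thm:gallais}
Choose a lift $\tilde\x\in\spin_J$ of each generator $\x$. For an empty rectangle $r$ from $\x$ to $\y$, with its left side on circle $i$ and its right side on circle $j$, define $\sign(r)\in\{\pm1\}$ by
\[
  \tilde\x\,\tau_{i,j}=\sign(r)\,\tilde\y.
\]
Then $\sign$ is a sign assignment.
\end{thm}

Any choice of lifts will do. Changing them multiplies $\sign(r)$ by $g(\x)g(\y)$ for some function $g$ with values in $\{\pm1\}$, and this preserves the axioms.

\begin{lem}
\label{lem:signs}
There exist compatible sign assignments $\sign$ and $\sign_\infty$.
\end{lem}

\begin{proof}
The fine grid has labels $J=\{0,\dotsc,n-1\}$, and $\grid_\infty$ has labels $J'=J\setminus\{0\}$; we continue to write $-1$ for the label $n-1$. The natural map $\spin_{J'}\to\spin_J$ identifies $\spin_{J'}$ with the group of lifts of the permutations that fix $0$. Choose lifts for the fine grid, use the same lifts for $\grid_\infty$, and define $\sign$ and $\sign_\infty$ by Theorem~\ref{thm:gallais}.

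Condition~(1) of Definition~\ref{defn:compatible} holds because both signs are defined by the same equation. For Condition~(2), the two lines of \eqref{eq:braid} multiply $\tilde\x$ on the right by $\tau_{0,1}\tau_{-1,0}\tau_{0,1}$ and by $\tau_{-1,0}\tau_{0,1}\tau_{-1,0}$, respectively. By \eqref{eq:spin}, both products equal $\tau_{-1,1}$, which is the element that defines $\sign_\infty(Q)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main} over $\Z$.

\end{document}
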